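\documentclass[pre,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{{\bf r}}
\newcommand{\vv}{{\bf v}}
\newcommand{\uu}{{\bf u}}
\newcommand{\cc}{{\bf c}}
\newcommand{\kk}{{\bf k}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{A weighted density kinetic model with an H-theorem for hard spheres under confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic models of the Enskog equation make confined dense fluids tractable, but they give up either the second law or the finite range of the collisions. We construct a model which retains both. Points at contact distance communicate only through thirteen velocity moments, and the resulting fields act on the distribution through a linear drift, a relaxation towards a Gaussian and a reflection of the peculiar velocity. The model preserves positivity, satisfies the conservation laws and a nonlinear H-theorem, and has the equilibria of density functional theory. It reproduces the Enskog transfer of momentum and energy in every Gaussian state. Linearized about an arbitrary inhomogeneous equilibrium, it reproduces the whole thirteen-moment matrix of the Enskog operator at all wavelengths. The Enskog shear viscosity, bulk viscosity and thermal conductivity are obtained at all densities. For a slit with smooth walls we derive explicit upper and lower bounds on the pore-averaged in-plane viscosity. They merge into the hard-sphere value in wide pores and into the hard-disk value as the gap closes.
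\end{abstract}

\maketitle

\section{Introduction}

A fluid in a channel a few molecules wide is layered, and much of its momentum and energy is carried across the molecular diameter during collisions. The revised Enskog theory (RET) \cite{Beijeren} describes both effects. It obeys an H-theorem \cite{Resibois}, also between walls \cite{Maynar}. Takata and Takahashi recently showed that this property survives with a simple weighted density form of the contact correlation \cite{Takata,Takahashi}. Their equation, however, still contains the full collision integral, which is the expensive part of a calculation.

Kinetic models avoid this integral. Dufty, Santos and Brey \cite{DSB} kept its hydrodynamic projection and replaced the remainder by a relaxation term. The scheme was refined by Lutsko \cite{Lutsko} and by Santos, Montanero, Dufty and Brey \cite{SMDB}. On this basis Marini Bettolo Marconi and Melchionna \cite{WDLB} built the weighted density Lattice Boltzmann (WDLB) method for confined fluids, including cross-over terms between kinetic and collisional transport. Their viscosity and conductivity contain only part of the Enskog expressions. The complete coefficients were later obtained by combining a Shakhov relaxation with a gradient expansion of the non-local terms, supplemented near walls by averaged densities \cite{Su,Shan}. A Fokker-Planck model \cite{Sadr} and a formulation with shifted equilibria \cite{Karlin} have also been proposed.

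To our knowledge, no nonlinear H-theorem is available for any of these models. Those which add a polynomial times a Maxwellian to the collision term can also drive the distribution negative. The model of Ansumali \cite{Ansumali} does have an H-theorem, and adjustable transport coefficients. Its excess entropy is a local function of the density and its corrections are expressed through gradients, so it does not resolve the molecular diameter or the layering.

The purpose of this article is to remove the need for a choice between these properties. We give a non-local model, depending on two positive constants $\alpha$ and $\beta$, for which the following statements hold.
\begin{enumerate}
\item[(i)] Positivity is preserved, and mass, momentum and energy obey local conservation laws.
\item[(ii)] The entropy of the RET, with its non-local excess part, satisfies an H-theorem arbitrarily far from equilibrium. The stationary states in a thermal container are those of density functional theory.
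\item[(iii)] For $\alpha=\beta=1$ the production of all moments up to second order equals that of the RET in every Gaussian state. The linearized operator has the same thirteen-moment matrix as the RET about every inhomogeneous equilibrium.
\item[(iv)] The three transport coefficients are those of Enskog at all densities. The choice $\alpha=\beta=1$ gives the first Sonine approximation, and one other density-independent choice gives the fully converged values.
\end{enumerate}

Several ingredients are known. Relaxation towards a Gaussian goes back to Holway and Levermore \cite{Holway,Levermore}. Dense-gas collision integrals over anisotropic Gaussians were used by Jenkins and Richman \cite{Jenkins}, and velocity-dependent drifts appear in Ref.~\cite{Sadr}. Matching matrix elements is the classical way to model the linearized Enskog operator \cite{Furtado}. Velocity reversals at a rate given by a positive part are used in Monte Carlo sampling \cite{Zigzag}. What is new is the pairing of the fields: the entropy carried by each collisional flux is compensated exactly by a local operation on the distribution.

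This paper is organized as follows. In section \ref{Model} we introduce the collision operator in terms of general effective fields. In section \ref{Specific} we specify the fields for hard spheres and prove (i)--(iii). Section \ref{Analytic} contains the transport coefficients and section \ref{Slit} the application to a slit. Section \ref{Conclusions} closes with the limits of the present treatment.

\section{Model}
\label{Model}

We set the molecular mass and $k_B$ equal to one. In an external potential $V(\rr)$ the one-particle distribution evolves according to
\begin{equation}
\partial_t f+\vv\cdot\nabla f-\nabla V\cdot\nabla_v f=\Omega[f].
\label{kinetic}
\end{equation}
The centers occupy a periodic box or a bounded connected region, outside which $f=0$. The walls reflect specularly, or according to Maxwell's specular-diffuse rule at a temperature $T_w$. As is customary for H-theorems, we consider solutions with positive density and a positive definite temperature tensor, which are regular enough and decay fast enough in $\vv$ to allow integration by parts.

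With $\cc=\vv-\uu$, the thirteen moments are
\begin{equation}
\bigl(n,\;n\uu,\;n\Theta,\;{\bf q}\bigr)=\int d\vv\,\bigl(1,\;\vv,\;\cc\cc,\;\tfrac12c^2\cc\bigr)f .
\end{equation}
We write $T=\frac13\tr\Theta$, $\Theta^\circ=\Theta-TI$ and $\bs=6{\bf q}/(5n)$. We denote by $G$ the Gaussian with the same $n$, $\uu$ and $\Theta$ as $f$.

The collision operator we propose is
\begin{equation}
\Omega=-\nabla_v\cdot\Bigl[\Bigl(\frac{{\bf C}}{n}+\Lambda\cc\Bigr)f\Bigr]+\omega\,(G-f)+R .
\label{omega}
\end{equation}
The last term reverses the peculiar velocity at a rate $\kappa_+=\max(\kappa,0)$ and restores the momentum by a uniform acceleration. Regarding $f$ as a function of $\cc$,
\begin{gather}
R=R_0+\frac1n\Bigl(\int d\vv\,\cc R_0\Bigr)\cdot\nabla_vf,\qquad
R_0(\cc)=\kappa_+(-\cc)f(-\cc)-\kappa_+(\cc)f(\cc),\nonumber\\
\kappa(\cc)=-\frac{3}{5n}\,{\bf B}\cdot\cc\,(c^2-5T).
\label{reflection}
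\end{gather}
The vectors ${\bf C}$ and ${\bf B}$, the matrix $\Lambda$ and the frequency $\omega>0$ depend on $\rr$ and $t$ and will be specified below. Four properties do not depend on their form.

First, $R_0$ is odd in $\cc$. Hence neither $R$ nor $G-f$ contributes to the moments up to second order, and
\begin{equation}
\int d\vv\,(1,\;\cc,\;\cc\cc)\,\Omega=(0,\;{\bf C},\;{\sf A}),\qquad {\sf A}=n(\Lambda\Theta+\Theta\Lambda^T).
\label{moments}
\end{equation}

Second, positivity is preserved. Let $f_-=\max(-f,0)$ and multiply eq.~(\ref{kinetic}) by $-1$ where $f<0$ and by zero elsewhere. Streaming and drift give divergences, and the relaxation gives a non-positive term. The contribution of $R_0$ is at most $\kappa_+(-\cc)f_-(-\cc)-\kappa_+(\cc)f_-(\cc)$, whose integral vanishes. A wall does not return more $f_-$ than it receives. Thus $\int d\rr\,d\vv\,f_-$ cannot grow.

Third, the entropy change has a simple lower bound. The drift contributes exactly $n\tr\Lambda$. For the reflections we use $a\ln(a/b)\ge a-b$, the inequality on which the proof of R\'esibois \cite{Resibois} also rests. Since $\kappa$ is odd,
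\begin{equation}
-\int d\vv\,R\ln f=\int d\vv\,\kappa_+f(\cc)\ln\frac{f(\cc)}{f(-\cc)}
\ge\int d\vv\,\kappa_+\,[f(\cc)-f(-\cc)]=\int d\vv\,\kappa f=-{\bf B}\cdot\bs .
\end{equation}
Because $\ln G$ is a quadratic polynomial, $\int d\vv\,(G-f)\ln G=0$, and we arrive at
\begin{equation}
-\int d\vv\,\Omega\ln f\;\ge\; n\tr\Lambda-{\bf B}\cdot\bs+\omega\int d\vv\,(f-G)\ln\frac fG .
\label{localentropy}
\end{equation}
Apart from a non-negative term, the right-hand side involves only the thirteen moments. The second law thereby becomes an algebraic condition on the fields.

Finally, we can write $2R_0=|\kappa|[f(-\cc)-f(\cc)]-\kappa[f(-\cc)+f(\cc)]$. Near a Maxwellian $f_0$ with ${\bf B}=0$ the first term is of second order, so that $R=-\kappa f_0$ to first order. Introduce the cubic polynomials
\begin{equation}
\psi_\bt=\frac{\bt\cdot\cc\,(c^2-5T)}{6T^3},\qquad
\int d\vv\,f_0\,\psi_\bt\psi_{\bt'}=\frac{10\,n}{36\,T^3}\,\bt\cdot\bt' .
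\label{cubic}
\end{equation}
The state $f_0(1+\psi_\bs)$ carries the heat flux $5n\bs/6$, and to first order
\begin{equation}
\int d\vv\,\psi_\bt R={\bf B}\cdot\bt .
\label{Rlinear}
\end{equation}

\section{Hard sphere model}
\label{Specific}

Consider spheres of diameter $\sigma$ in contact at $\rr_1=\rr$ and $\rr_2=\rr+\sigma\kk$, with $\kk$ a unit vector. Let $g(\rr_1,\rr_2)>0$ be the symmetric contact correlation. We abbreviate
\begin{equation}
\int_k\ \equiv\ \sigma^2\int d\kk\;g(\rr_1,\rr_2)\,n(\rr_1)\,n(\rr_2),\qquad \iint\ \equiv\ \int d\rr\int_k ,
\end{equation}
where the weight multiplies whatever follows. We assume that every accessible point has collision partners, $\int_k1>0$. The RET operator $\Omega_E$ is defined by its moments,
\begin{equation}
\int d\vv\,\psi\,\Omega_E=\int_k\bigl\langle\xi_+\,[\psi(\vv_1-\xi\kk)-\psi(\vv_1)]\bigr\rangle,\qquad \xi=\kk\cdot(\vv_1-\vv_2).
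\label{RET}
\end{equation}
In the average, $\vv_1$ and $\vv_2$ are independent and are distributed according to $f/n$ at $\rr_1$ and $\rr_2$.

For the H-theorem, $g$ must be compatible with an excess free energy $T\Phi[n]$, in the sense that
\begin{equation}
n\nabla\mu=\int_k\kk,\qquad \mu=\frac{\delta\Phi}{\delta n}.
\label{YBG}
\end{equation}
For the exact $g$ of the RET this is the first Yvon-Born-Green equation. A practical choice is that of Ref.~\cite{Takata}:
\begin{equation}
\Phi=\int d\rr\,n\,F(N),\qquad N(\rr)=\int_{|\rr'-\rr|<\sigma}d\rr'\,n(\rr'),\qquad g=F'(N(\rr_1))+F'(N(\rr_2)).
\end{equation}
Here $F$ is the bulk excess free energy per particle divided by $T$, so that $\Phi$ is a weighted density functional of the type of Ref.~\cite{Tarazona}. Eq.~(\ref{YBG}) follows from $\mu=F(N)+\int_{|\rr'-\rr|<\sigma}d\rr'\,nF'(N)$ and $\nabla N=\sigma^2\int d\kk\,\kk\,n(\rr_2)$.

To each pair of points we attach the variables
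\begin{gather}
\theta_i=\kk\cdot\Theta(\rr_i)\kk,\qquad s_i=\kk\cdot\bs(\rr_i),\qquad \Sigma=\theta_1+\theta_2,\qquad\Delta=\theta_1-\theta_2,\nonumber\\
d=\kk\cdot[\uu(\rr_2)-\uu(\rr_1)],\qquad \tilde d=d+\frac{s_2-s_1}{6\Sigma}.
\end{gather}
Fields without a label are evaluated at $\rr_1$. The subscript $\perp$ denotes the part of a vector orthogonal to $\kk$, and $\btau=(\Theta\kk)_\perp$. For $j=1,2,3$, let $m_j>0$ be the mean of $\xi_+^j$ when $\xi$ is Gaussian with mean $-\tilde d$ and variance $\Sigma$. With $m_0=\frac12{\rm erfc}(\tilde d/\sqrt{2\Sigma})$,
\begin{equation}
m_1=\sqrt{\frac{\Sigma}{2\pi}}\,e^{-\tilde d^2/2\Sigma}-\tilde d\,m_0,\qquad m_2=\Sigma m_0-\tilde d\,m_1,\qquad m_3=2\Sigma m_1-\tilde d\,m_2 .
\label{mj}
\end{equation}
The quantity $m_2$ will be the momentum transferred from point 1 to point 2. The energy transferred in the mean rest frame of the pair, and the heat received at point 1, will be
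\begin{equation}
e=\Delta\,m_1+\tfrac14(s_1+s_2),\qquad Q=-e-\tfrac12\,d\,m_2 .
\label{eQ}
\end{equation}
We also need
\begin{equation}
Z=1-\frac{m_2\Sigma}{2\theta_1\theta_2},\qquad
K=\frac{\Delta}{4\theta_1\theta_2}+\frac{Z}{6\Sigma},\qquad
L=\frac{2m_1}{9\Sigma^3}\bigl[13(s_1-s_2)+4\beta s_1\bigr].
\label{KL}
\end{equation}
The model is completed by the effective fields
\begin{align}
{\bf C}&=-\int_km_2\,\kk,\qquad\qquad \omega=\frac{2\beta}{5n}\int_km_1,\label{fieldC}\\
n\Lambda&=\int_k\kk\otimes\Bigl[\frac{Q}{\theta_1}\kk+\frac{\alpha m_3}{2}\Bigl(\Theta^{-1}\kk-\frac{\kk}{\theta_1}\Bigr)-\frac16\Theta^{-1}\bs_\perp\Bigr],\label{fieldL}\\
{\bf B}&=\int_k\Bigl[(K-L)\,\kk-\frac16(\Theta^{-1}\kk)_\perp\Bigr].\label{fieldB}
\end{align}
As in the WDLB, they are integrals of local moments over the contact sphere, and no integration over pairs of velocities remains. From eq.~(\ref{moments}),
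\begin{equation}
{\sf A}=\int_k\Bigl[2Q\,\kk\kk+\frac{2Q-\alpha m_3}{2\theta_1}(\kk\btau+\btau\kk)-\frac16(\kk\bs_\perp+\bs_\perp\kk)\Bigr].
\label{fieldA}
\end{equation}

\subsection{Conservation laws}

The reversal $(\rr,\kk)\to(\rr+\sigma\kk,-\kk)$ preserves the measure $\iint$. It exchanges $\theta_1$ with $\theta_2$ and $s_1$ with $-s_2$. Consequently $\Sigma$, $d$, $\tilde d$, $m_j$ and $Z$ are even under reversal, while $\Delta$ and $e$ are odd. Any odd function $X(\rr,\kk)$ satisfies
\begin{equation}
\int d\kk\,X=\frac12\int d\kk\,[X(\rr,\kk)-X(\rr-\sigma\kk,\kk)]
=\nabla\cdot\frac\sigma2\int d\kk\,\kk\int_0^1d\ell\,X(\rr-\ell\sigma\kk,\kk).
\label{flux}
\end{equation}
The integrand of ${\bf C}$ is odd. The production of kinetic energy is
\begin{equation}
\uu\cdot{\bf C}+\tfrac12\tr{\sf A}=-\int_k\Bigl\{e+\tfrac12m_2\,\kk\cdot[\uu(\rr_1)+\uu(\rr_2)]\Bigr\},
\label{energy}
\end{equation}
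and its integrand is odd as well. Both productions are therefore divergences, and eq.~(\ref{flux}) gives the collisional fluxes. Together with eq.~(\ref{moments}) this proves (i).

\subsection{H-theorem and equilibrium}

We use the entropy and the energy
\begin{equation}
S=-\int d\rr\,d\vv\,f(\ln f-1)-\Phi[n],\qquad E=\int d\rr\,d\vv\,\bigl(\tfrac12v^2+V\bigr)f .
\end{equation}
The continuity equation, eq.~(\ref{YBG}) and reversal give
\begin{equation}
-\frac{d\Phi}{dt}=-\int d\rr\,n\uu\cdot\nabla\mu=-\iint\kk\cdot\uu(\rr_1)=\frac12\iint d .
\label{excess}
\end{equation}
In the combination appearing in eq.~(\ref{localentropy}), the last terms of eqs.~(\ref{fieldL}) and (\ref{fieldB}) cancel:
\begin{equation}
n\tr\Lambda-{\bf B}\cdot\bs=\int_k\Bigl[\frac Q{\theta_1}-Ks_1+Ls_1+\frac{\alpha m_3}2\Bigl(\kk\cdot\Theta^{-1}\kk-\frac1{\theta_1}\Bigr)\Bigr].
\label{combination}
\end{equation}
We integrate over $\rr$, symmetrize the first two terms under reversal and add eq.~(\ref{excess}). This produces $\frac12\iint\varpi$, with
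\begin{align}
\varpi&=\frac{e\,\Delta}{\theta_1\theta_2}+Zd-\frac{\Delta(s_1+s_2)}{4\theta_1\theta_2}-\frac{Z(s_1-s_2)}{6\Sigma}
=\frac{\Delta^2m_1}{\theta_1\theta_2}+Z\tilde d\nonumber\\
&=\frac{\Delta^2m_3}{2\Sigma\,\theta_1\theta_2}+\tilde d\,\Bigl(1-\frac{2m_2}{\Sigma}\Bigr).
\label{varpi}
\end{align}
The last step uses $2\Sigma m_1=m_3+\tilde d\,m_2$ and $\Sigma^2-\Delta^2=4\theta_1\theta_2$. Now $m_2$ is a strictly decreasing function of $\tilde d$ and equals $\Sigma/2$ at $\tilde d=0$. Hence $\varpi\ge0$, with equality only for $\Delta=\tilde d=0$.

Symmetrizing $Ls_1$ in the same way, we obtain for periodic or specular boundaries
\begin{align}
\frac{dS}{dt}\ge{\cal P}\equiv{}&\int d\rr\,\omega\int d\vv\,(f-G)\ln\frac fG
+\frac12\iint\Bigl\{\varpi+\alpha m_3\Bigl(\kk\cdot\Theta^{-1}\kk-\frac1{\theta_1}\Bigr)\nonumber\\
&+\frac{2m_1}{9\Sigma^3}\bigl[13(s_1-s_2)^2+4\beta(s_1^2+s_2^2)\bigr]\Bigr\}\ \ge\ 0 .
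\label{Htheorem}
\end{align}
The term proportional to $\alpha$ is non-negative because $(\kk\cdot\Theta\kk)(\kk\cdot\Theta^{-1}\kk)\ge1$, with equality only when $\kk$ is an eigenvector of $\Theta$. No expansion in gradients or in the distance from equilibrium has been made.

At a Maxwell wall with outward normal $\hat{\bf n}$, the Darroz\`es-Guiraud inequality \cite{Cercignani} states that $\int d\vv\,(\vv\cdot\hat{\bf n})f\,(\ln f+v^2/2T_w)\ge0$. This integral is the boundary term in $d(S-E/T_w)/dt$, so that
\begin{equation}
\frac{d}{dt}(E-T_wS)\le-T_w{\cal P}\le0 .
\end{equation}

Consider now a stationary state in a container whose walls have non-zero accommodation. Then ${\cal P}=0$. The first term of eq.~(\ref{Htheorem}) gives $f=G$, and hence $\bs=0$. The term in $\alpha$ requires the eigenvectors of $\Theta$ to fill a finite solid angle, so $\Theta=TI$. Finally, $\varpi=0$ gives $\Delta=d=0$ for every pair. It follows that $\Lambda=0$, ${\bf B}=0$ and ${\bf C}=-Tn\nabla\mu$.

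Eq.~(\ref{kinetic}) thus reduces to $\vv\cdot\nabla\ln f=(\nabla V+T\nabla\mu)\cdot\nabla_v\ln f$ for a local Maxwellian. The terms cubic in $\vv$ imply that $T$ is uniform, and the quadratic ones that $\uu$ is a rigid motion. The wall rule imposes $T=T_w$ and $\uu=0$ on the boundary, and therefore everywhere. The linear terms leave
\begin{equation}
\ln n+\frac{\delta\Phi}{\delta n}+\frac{V}{T_w}={\rm const},
\label{DFT}
\end{equation}
which is the equilibrium condition of density functional theory. Conversely, every solution of eq.~(\ref{DFT}) gives a stationary Maxwellian. This proves (ii).

\subsection{Comparison with the Enskog operator}

We set $\alpha=\beta=1$ in the comparisons of this subsection. Suppose first that $f$ is Gaussian at every point, with arbitrary fields $n$, $\uu$ and $\Theta$. Then $\bs=0$, and $\xi$ in eq.~(\ref{RET}) is Gaussian with mean $-d$ and variance $\Sigma$. A collision changes $\cc$ by $-\xi\kk$ and $\cc\cc$ by $\xi^2\kk\kk-\xi(\kk\cc+\cc\kk)$. Gaussian integration by parts gives $\langle\xi_+^2\cc\rangle=2m_1\Theta\kk$, whence
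\begin{equation}
\int d\vv\,\cc\,\Omega_E=-\int_km_2\kk,\qquad
\int d\vv\,\cc\cc\,\Omega_E=\int_k\bigl[(m_3-4\theta_1m_1)\kk\kk-2m_1(\kk\btau+\btau\kk)\bigr].
\label{gaussian}
\end{equation}
By eqs.~(\ref{mj}) and (\ref{eQ}), $2Q=m_3-4\theta_1m_1$ in this case. The moments (\ref{gaussian}) therefore coincide with ${\bf C}$ and ${\sf A}$.

Next we linearize about an equilibrium $f_0$ at rest, with temperature $T$ and arbitrary profile $n(\rr)$. From now on $m_1$ stands for its equilibrium value $\sqrt{T/\pi}$. For general $\alpha$ and $\beta$, to first order,
\begin{gather}
m_2=\frac\Sigma2-2m_1d+\frac{m_1}{6T}(s_1-s_2),\qquad Q=-m_1\Delta-\frac T2d-\frac{s_1+s_2}4,\label{linQ}\\
{\sf A}=\int_k\Bigl[2Q\,\kk\kk-2\alpha m_1(\kk\btau+\btau\kk)-\frac16(\kk\bs_\perp+\bs_\perp\kk)\Bigr],\label{linA}\\
{\bf B}=\frac1{6T^2}\int_k\Bigl\{\Bigl[\frac32\Delta+m_1d-\frac{m_1}{12T}\bigl(27(s_1-s_2)+8\beta s_1\bigr)\Bigr]\kk+\btau\Bigr\}.\label{linB}
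\end{gather}
The thirteen-moment space is spanned by the polynomials of degree at most two and by the $\psi_\bt$, with coefficients depending arbitrarily on $\rr$. Quadratic perturbations are tangent to the Gaussian family, so eq.~(\ref{gaussian}) settles their matrix elements with quadratic test functions. Three blocks remain. Let $a$ and $b$ be the components along $\kk$ of $\vv_1-\uu(\rr_1)$ and $\vv_2-\uu(\rr_1)$, so that $\xi=a-b$, and put $\zeta=a+b$. In equilibrium $\xi$ and $\zeta$ are independent, with variance $2T$.

\emph{Cubic perturbation, quadratic test function.} In the state $f_0(1+\psi_\bs)$ the marginal of $a$ is the Maxwellian multiplied by $1+s_1(a^3-3Ta)/6T^3$, and similarly for $b$. The average of a function of $a$ and $b$ thus changes by the equilibrium average of $\frac16(s_1\partial_a^3+s_2\partial_b^3)$ applied to it. The first-order changes are
\begin{equation}
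\langle\xi_+^2\rangle^{(1)}=\frac{m_1}{6T}(s_1-s_2),\qquad
\langle\xi_+^2\zeta\rangle^{(1)}=\frac{s_1+s_2}2,\qquad
\langle\xi_+^2\cc_\perp\rangle^{(1)}=\frac{\langle\xi_+^2(a^2-T)\rangle}{6T^2}\,\bs_\perp=\frac{\bs_\perp}6 ,
\end{equation}
where the last one is obtained by averaging first over $\cc_\perp$. A collision changes $\cc\cc$ by $-\xi\zeta\,\kk\kk-\xi(\kk\cc_\perp+\cc_\perp\kk)$. The RET therefore gives precisely the terms containing $\bs$ in eqs.~(\ref{linQ}) and (\ref{linA}).

\emph{Quadratic perturbation, cubic test function.} We may take $f$ Gaussian and build $\psi_\bt$ with the local velocity and temperature. This alters the test function by a first-order quadratic polynomial, on which the two operators already agree. Let $t=\kk\cdot\bt$, $\theta^\circ=\kk\cdot\Theta^\circ\kk$ and $p(a)=a^3-3\theta_1a$. At fixed $a$, the vector $\cc_\perp$ has mean $\btau a/\theta_1$ and, to first order, mean square $\tr\Theta-\theta_1$. The mean change of $6T^3\psi_\bt$ in a collision is then
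\begin{equation}
t\,[p(b)-p(a)-2\theta^\circ\xi]-\frac{\bt\cdot\btau}{\theta_1}\,a\,\xi\zeta .
\end{equation}
Here $a$ and $b$ are independent Gaussians with means $0$ and $d$ and variances $\theta_1$ and $\theta_2$. Integration by parts gives $\langle\xi_+p(a)\rangle=\frac14Tm_1d$ and $\langle\xi_+p(b)\rangle=\frac32T\Delta+\frac54Tm_1d$ to first order. At zeroth order $\langle\xi_+^2\rangle=T$ and $\langle\xi_+^2a\zeta\rangle=T^2$. Hence
\begin{equation}
\int d\vv\,\psi_\bt\,\Omega_E=\frac1{6T^2}\int_k\Bigl[t\Bigl(\frac32\Delta+m_1d-2\theta^\circ\Bigr)-\bt\cdot\btau\Bigr].
\label{block2}
\end{equation}
In the model the reflections give ${\bf B}\cdot\bt$, by eq.~(\ref{Rlinear}). The drift gives ${\bf C}\cdot\Theta^\circ\bt/3T^3=-\int_k(t\theta^\circ+\bt\cdot\btau)/3T^2$. By eq.~(\ref{linB}) their sum is eq.~(\ref{block2}).

\emph{Cubic perturbation, cubic test function.} Let $[\![\psi]\!]$ be the change of $\psi(\rr_1,\vv_1)+\psi(\rr_2,\vv_2)$ in a collision. We symmetrize eq.~(\ref{RET}) under reversal and write $\xi_+=(|\xi|+\xi)/2$. The part containing $\xi$ vanishes by velocity inversion, and in the rest we exchange $a$ and $b$. This gives
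\begin{equation}
\int d\rr\,d\vv\,\psi_\bt\,\Omega_E=-\frac18\iint\bigl\langle|\xi|\,[\![\psi_\bs]\!]\,[\![\psi_\bt]\!]\bigr\rangle ,
\end{equation}
with
\begin{align}
6T^3[\![\psi_\bs]\!]=-\xi\Bigl\{&(s_1-s_2)\Bigl(\frac{3\zeta^2+\xi^2}4-3T\Bigr)+s_1(v_{1\perp}^2-2T)-s_2(v_{2\perp}^2-2T)\nonumber\\
&+\zeta\,[\bs(\rr_1)\cdot\vv_{1\perp}-\bs(\rr_2)\cdot\vv_{2\perp}]\Bigr\}.
\end{align}
We have $\langle|\xi|^3\rangle=8Tm_1$. Under the weight $|\xi|^3$, the variable $\xi^2$ has mean $8T$ and variance $32T^2$. The terms in braces are mutually orthogonal. The factor multiplying $s_1-s_2$ has mean square $27T^2/4$, each $v_{i\perp}^2-2T$ has mean square $4T^2$, and each component of $\zeta\vv_{i\perp}$ has mean square $2T^2$. After using reversal once more, and since $\bt(\rr)$ is arbitrary,
\begin{equation}
\int d\vv\,\psi_\bt\,\Omega_E=-\frac{m_1}{36T^3}\int_k\Bigl[\frac{27}2(s_1-s_2)\,t+4s_1t+4\,\bs\cdot\bt\Bigr].
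\end{equation}
The first two terms are ${\bf B}\cdot\bt$. The third is the contribution of $\omega(G-f)$, by eqs.~(\ref{cubic}) and (\ref{fieldC}). The drift does not contribute to this block. This completes the proof of (iii).

The constants $\alpha$ and $\beta$ enter neither ${\bf C}$ nor $\tr{\sf A}$. The agreement of the momentum and energy transfers with the RET therefore holds for all their values.

\section{Analytic expressions of the bulk transport coefficients}
\label{Analytic}

We now apply the Chapman-Enskog expansion to first order in the gradients. The quantities $\Theta^\circ$ and ${\bf q}$ are of first order, and so are $d=\sigma\kk\cdot D\kk$ and $\Delta=-\sigma\kk\cdot\nabla T$. Here $D$ is the rate of strain, with traceless part $D^\circ$. The differences $s_1-s_2$ are of second order. In eq.~(\ref{flux}) the midpoints of the pairs lie symmetrically about $\rr$, so the gradients of the pair weight and of $\Sigma$ drop out. We define
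\begin{equation}
Y=\frac{2\pi}3n\sigma^3g,\qquad \nu=\frac{16}5n\sigma^2g\sqrt{\pi T},\qquad \eta_b=\frac49n^2\sigma^4g\sqrt{\pi T},
\end{equation}
and use $\int d\kk\,k_ik_j=\frac{4\pi}3\delta_{ij}$ and $\int d\kk\,k_ik_jk_lk_m=\frac{4\pi}{15}(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})$.

\subsection{Shear and bulk viscosity}

The total pressure tensor is
\begin{equation}
{\sf P}=n\Theta+\frac\sigma2\int_km_2\,\kk\kk
=\bigl[nT(1+Y)-\eta_b\nabla\cdot\uu\bigr]I+\Bigl(1+\frac25Y\Bigr)n\Theta^\circ-\frac65\eta_bD^\circ .
\end{equation}
We recognize the hard-sphere equation of state, and $\eta_b$ as the bulk viscosity. We next take the traceless second moment of eq.~(\ref{kinetic}), with the local Maxwellian on the left and eq.~(\ref{linA}) on the right:
\begin{equation}
2nTD^\circ=-\frac45Y\,nTD^\circ-\alpha\nu\,n\Theta^\circ .
\end{equation}
Eliminating $\Theta^\circ$ gives the shear viscosity
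\begin{equation}
\eta=\frac{\eta^{(0)}}{\alpha g}\Bigl(1+\frac25Y\Bigr)^2+\frac35\eta_b,\qquad \eta^{(0)}=\frac5{16\sigma^2}\sqrt{\frac T\pi}.
\label{eta}
\end{equation}

\subsection{Thermal conductivity}

By eq.~(\ref{energy}) the total heat flux is
\begin{equation}
{\bf q}+\frac\sigma2\int_ke\,\kk=\Bigl(1+\frac35Y\Bigr){\bf q}-\frac32\eta_b\nabla T .
\end{equation}
The moment $\frac12\cc(c^2-5T)$ of eq.~(\ref{kinetic}) reads, by eqs.~(\ref{Rlinear}) and (\ref{linB}),
\begin{equation}
\frac52nT\nabla T=3T^3{\bf B}-\omega{\bf q}=-\frac32Y\,nT\nabla T-\frac23\beta\nu\,{\bf q}.
\end{equation}
The conductivity is therefore
\begin{equation}
\lambda=\frac{\lambda^{(0)}}{\beta g}\Bigl(1+\frac35Y\Bigr)^2+\frac32\eta_b,\qquad\lambda^{(0)}=\frac{15}4\eta^{(0)} .
\label{lambda}
\end{equation}

The Enskog coefficients \cite{Chapman} are $\eta_b$ and eqs.~(\ref{eta}) and (\ref{lambda}), with $1/\alpha$ and $1/\beta$ replaced by the Sonine correction factors of the dilute gas. These equal $1$ in first approximation and converge to $1.016\ldots$ and $1.025\ldots$, respectively. Taking $1/\alpha$ and $1/\beta$ equal to these factors proves (iv), and (i) and (ii) remain valid.

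In the same notation the results of Ref.~\cite{WDLB}, with the relaxation frequency $\nu$ adopted there and the collisional terms read as proportional to $n^2$, are
\begin{equation}
\eta_{\rm WDLB}=\frac{\eta^{(0)}}g\Bigl(1+\frac45Y\Bigr)+\frac35\eta_b,\qquad
\lambda_{\rm WDLB}=\frac{2\lambda^{(0)}}{3g}\Bigl(1+\frac25Y\Bigr)+\frac32\eta_b .
\end{equation}
At packing fraction $0.3$ the Carnahan-Starling equation gives $Y=2.97$, and these expressions lie about $15\%$ and $56\%$ below the Enskog values. The squares in eqs.~(\ref{eta}) and (\ref{lambda}) reflect the pairing behind the H-theorem. One factor measures how a gradient drives a kinetic flux, and the other how that flux is transmitted across the contact.

\section{Analytic results for a slit}
\label{Slit}

Let the centers be confined to $0<z<H$ by two specular walls a distance $H+\sigma$ apart, with a positive equilibrium profile $n(z)$. We impose the shear $\uu=\gamma y\,{\bf e}_x$ parallel to the walls and define the pore-averaged in-plane viscosity by $\int dz\,{\sf P}_{xy}=-H\eta_\parallel\gamma$, to first order in $\gamma$. This coefficient governs the decay of long transverse waves in the film. Unlike the apparent viscosity of a Poiseuille flow, it contains no contribution from wall slip.

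With $M$ the normalized Maxwellian, we seek the stationary solution in the form
\begin{equation}
f=n(z)M(\cc)\Bigl[1-\frac{\gamma\,c_xc_y}{T}\,h(z,v_z)\Bigr],\qquad \Theta_{xy}=-\gamma T\,\bar h(z),
\end{equation}
where the bar is the Maxwellian average over $v_z$. By symmetry, no scalar or vector field changes to first order. In particular $\bs={\bf B}=0$, and the total uniform acceleration keeps its equilibrium value $T(\ln n)'{\bf e}_z$. For each pair,
\begin{gather}
d=\gamma\sigma k_xk_y,\qquad\theta_i=T(1-2\gamma k_xk_y\bar h_i),\nonumber\\
(\kk\btau+\btau\kk)_{xy}=-\gamma T\bar h_1\,(k_x^2+k_y^2-4k_x^2k_y^2).
\end{gather}
The azimuthal average of $k_x^2k_y^2$ is $(1-k_z^2)^2/8$. We introduce two weighted densities and an integral operator,
\begin{equation}
n_*(z)=n+\frac\sigma8\int_k(1-k_z^2)^2,\qquad
\Gamma(z)=\alpha m_1\int_k(1-k_z^4),\qquad
{\cal N}\bar h=\frac{m_1}2\int_k(1-k_z^2)^2(\bar h_1-\bar h_2).
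\end{equation}
Eq.~(\ref{linA}) becomes ${\sf A}_{xy}=\gamma T(\Gamma\bar h+{\cal N}\bar h+n-n_*)$, and the $\Lambda$ term of eq.~(\ref{omega}) equals $M{\sf A}_{xy}c_xc_y/T^2$. The kinetic equation thus reduces to
\begin{equation}
n\,{\cal D}h+n\omega\,(h-\bar h)+\Gamma\bar h+{\cal N}\bar h=n_*,\qquad
{\cal D}=v_z\partial_z+T(\ln n)'\,\partial_{v_z},
\label{slit}
\end{equation}
with $h$ even in $v_z$ at the walls. Adding the kinetic stress to the collisional one, which follows from eqs.~(\ref{flux}) and (\ref{linQ}), we find
\begin{equation}
H\eta_\parallel=TJ+\sigma m_1\int dz\,(n_*-n),\qquad J=\int dz\,n_*\bar h .
\end{equation}

The operator ${\cal D}$ generates a flow, with reflections at the walls, which preserves the measure $nM\,dz\,dv_z$. It is therefore skew-adjoint in the corresponding Hilbert space. By reversal, ${\cal N}$ is symmetric and non-negative, and it annihilates constants. After division by $n$, the left-hand side of eq.~(\ref{slit}) is the sum of ${\cal D}$ and of a bounded symmetric operator not smaller than $\min_z\min(\omega,\Gamma/n)>0$. The solution therefore exists and is unique.

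Multiplying eq.~(\ref{slit}) by $h$ and by $1$, averaging over $v_z$ and integrating over $z$, we obtain
\begin{equation}
J\ge\int dz\,\Gamma\bar h^2,\qquad \int dz\,\Gamma\bar h=\int dz\,n_* .
\end{equation}
The Cauchy-Schwarz inequality then gives both $J^2\le J\int dz\,n_*^2/\Gamma$ and $(\int dz\,n_*)^2\le J\int dz\,\Gamma$. We conclude that
\begin{equation}
T\,\frac{\bigl(\int dz\,n_*\bigr)^2}{\int dz\,\Gamma}\ \le\ H\eta_\parallel-\sigma\sqrt{\frac T\pi}\int dz\,(n_*-n)\ \le\ T\int dz\,\frac{n_*^2}{\Gamma}.
\label{bounds}
\end{equation}
These bounds hold in the model for any width and any ratio of mean free path to width, and they require only the equilibrium structure. They coincide when $n_*/\Gamma$ is constant across the pore.

In a wide pore whose interior is a uniform fluid, $n_*\to n(1+\frac25Y)$ and $\Gamma\to\alpha\nu n$ away from the walls. Both bounds then give eq.~(\ref{eta}).

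In the opposite limit, let $H\to0$ at fixed areal density $n_a=\int dz\,n$, with the contact correlation tending uniformly to a value $g_a$. Since $|k_z|\le H/\sigma$, the angular weights tend to one, and $\int_k1\simeq2\pi\sigma g_an_a\,n(z)$. The bounds merge again and give
\begin{equation}
H\eta_\parallel\ \longrightarrow\ \frac1{2\alpha\sigma g_a}\sqrt{\frac T\pi}\,\Bigl(1+\frac\pi4\sigma^2n_ag_a\Bigr)^2+\frac14\sqrt{\pi T}\,\sigma^3n_a^2g_a .
\end{equation}
This is the Enskog viscosity of hard disks with contact value $g_a$ \cite{Gass}, with $1/\alpha$ in place of the two-dimensional Sonine factor $1.022$. For $\alpha=1$ the model thus passes exactly from the first Sonine viscosity of spheres to that of disks, without any adjustment. The accuracy of $g_a$ itself depends on the functional chosen.

\section{Conclusions}
\label{Conclusions}

We have shown that the collision integral of the revised Enskog theory can be replaced by fields built from thirteen moments at contact distance, without losing positivity, the H-theorem, the layered equilibria or the transport coefficients. The agreement with the Enskog operator extends beyond the hydrodynamic limit, to all wavelengths within the thirteen-moment space.

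The upper bound in eq.~(\ref{bounds}) has the form of a pore average of a local viscosity, as in the local average density model \cite{Bitsanis} and in the theory of Pozhar and Gubbins \cite{Pozhar}. Here it comes with a lower bound, so that the error of the local description is controlled within the model.

The results are analytic, and we have neither performed simulations nor addressed the existence of solutions of the nonlinear equation. Near equilibrium, moments beyond the thirteenth relax at the single frequency $\omega$, and velocity correlations are neglected as in any Enskog theory. In the same regime the reflections reduce to a cubic Hermite source of the kind used in the WDLB. Far from equilibrium the map $\vv\to2\uu-\vv$ does not preserve a fixed velocity lattice, and a lattice scheme with a discrete H-theorem remains to be constructed.

\end{document}
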